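\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{fakt}[tw]{Fact}
\newtheorem{df}[tw]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\Rz}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[A Mazur--Ulam theorem with linear error]{A local Mazur--Ulam theorem\\ with linear error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every surjection $T$ between real normed spaces satisfies
$\|T(\frac{a+b}{2})-\frac{Ta+Tb}{2}\|\le 20\,\e_T(\|a-b\|)$, where
$\e_T(t)$ is the largest error that $T$ makes on distances up to $t$.
The estimate is local, and its order is optimal for every concave
error function. It improves a theorem of G\'orak and yields the
Lindenstrauss--Szankowski theorem with the optimal rate. It also
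implies that a $\delta$-isometry of one unit ball onto another
preserves midpoints up to an absolute multiple of $\delta$, and hence
answers a question of Kalton and Ostrovskii. Finally, we improve both
known bounds for the best constant in the bi-Lipschitz case.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine, up to an absolute constant, how far a map
which almost preserves distances can be from preserving midpoints
(Theorem \ref{main}). All normed spaces are real and nonzero.
We write $B(x,r)$ for closed balls and $B_E$ for the closed unit ball
of $E$. For a map $T:E\to F$ put
$$D_T(a,b)=\Big\|T\Big(\frac{a+b}{2}\Big)-\frac{Ta+Tb}{2}\Big\|.$$
We use the terminology of G\'orak \cite{Gor}.

\begin{df}
Let $\mu:\Rz_+\to\Rz_+$ be non-decreasing. A bijection $T:E\to F$ is a
$\mu$-isometry if $\|Tx-Ty\|\le\mu(\|x-y\|)$ and
$\|x-y\|\le\mu(\|Tx-Ty\|)$ for all $x,y\in E$.
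\end{df}

The error can also be measured by the modulus of Lindenstrauss and
Szankowski \cite{LS}. We define it for any relation
$\Gamma\subset E\times F$: the number $\e_\Gamma(t)$ is the supremum of
$$\big|\,\|x-y\|-\|x'-y'\|\,\big|$$
over all $(x,x'),(y,y')\in\Gamma$ with
$\min\{\|x-y\|,\|x'-y'\|\}\le t$. If $\Gamma$ is the graph of $T$ we
write $\e_T$. If $T$ is a $\mu$-isometry for $\mu(t)=t+\e(t)$, with
$\e$ non-decreasing, then $\e_T\le\e$.

Let us recall what is known for particular error functions. Let $T$ be
a surjection between Banach spaces with $T0=0$. If $\e_T\le L$, then
$T$ is within $5L$ of a linear isometry by the work of Gruber
\cite{Gru} and Gevirtz \cite{Gev}. Omladi\v c and \v Semrl \cite{OS}
obtained the sharp bound $2L$. Dolinar \cite{Dol} proved that an error
of order $t^\alpha$, $0\le\alpha<1$, gives an approximation of order
$\|x\|^\alpha$. Lindenstrauss and Szankowski \cite{LS} showed that the
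condition $\int_1^\infty\e_T(t)t^{-2}\,dt<\infty$ guarantees a linear
isometry $I$ of $E$ onto $F$ with $\|Tx-Ix\|=o(\|x\|)$.

For $\mu(t)=(1+\e)t$ an isometry need not exist. Indeed, in a recent
preprint Tanaka \cite{Tan} constructs two non-isomorphic separable
Banach spaces which are $\mu$-isometric for every $\e>0$. Midpoints are
nevertheless almost preserved: Vestfrid \cite{Ves} proved that
$D_T(a,b)\le6\e\|a-b\|$. The result closest to ours is the following.

\begin{tw}[{G\'orak \cite[Theorem 2.1, Corollary 3.3]{Gor}}]\label{gorak}
Let $T$ be a $\mu$-isometry, where $\mu(t)/2\le\mu(t/2)$. Then for
$k=2,4,8,\dots$
\begin{equation}\label{g1}
D_T(a,b)\le\mu^{\circ(k-1)}\big(\|a-b\|/k\big).
\end{equation}
In particular, if $\mu(t)=(1+\e)t+L$ with $0<\e<0.2$, then
\begin{equation}\label{g2}
D_T(a,b)\le3\e\|a-b\|+\frac{4}{\e}L.
\end{equation}
\end{tw}

For $\mu(t)=t+t^\alpha$ inequality (\ref{g1}) gives the order
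$\|a-b\|^{1/(2-\alpha)}$ rather than $\|a-b\|^\alpha$, and the
coefficient of $L$ in (\ref{g2}) is unbounded as $\e\to0$. We remove
these losses, for all error functions at once, by proving that
$$D_T(a,b)\le20\,\e_T(\|a-b\|).$$
As far as we know, an estimate of this order was available only for
special error functions, such as the constant, power and linear ones
above. We also show that the last term of (\ref{g2}) can be replaced by
$CL$ with $C$ absolute. For small $\e$ the constant $3$ can at the same
time be replaced by a number smaller than $e$ (Theorem \ref{lip}).

The proofs in \cite{Gru,Gev,OS} pass to a limit at infinity, so their
conclusion is not available for maps between balls. In fact it is
false there: Matou\v skov\'a \cite{Mat} found self-maps of Euclidean
unit balls with arbitrarily small distortion which stay a fixed
distance away from all isometries. Using ultraproducts, Kalton and
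Ostrovskii \cite{KO} showed that an approximate isometry between unit
balls still gives rise to an approximately additive homogeneous map.
They asked for an explicit form of the resulting comparison of
distances between Banach spaces \cite[Remark after Theorem 3.6]{KO}.
Since our estimate is local, it gives a linear bound
(Theorem \ref{balls} and Corollary \ref{kadets}).

\section{The optimal order of preservation of midpoints}

The proof of the main result starts from the composition of two
reflections used in V\"ais\"al\"a's proof \cite{Vai} of the
Mazur--Ulam theorem, which builds on an idea of Vogt. Step 1 below is
a variant of G\'orak's doubling argument \cite{Gor}. Each doubling
costs one unit of error, so this argument alone loses a logarithm. The
new ingredient is Step 2. It shows that the orbit of the midpoint
moves away at a linear rate for so long that seven doublings suffice.
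Testing a displacement against a distant point is familiar from
\cite{Gru,OS}. Here the test point stays at bounded distance and is
moved along with the orbit.

\begin{tw}\label{main}
Let $T:E\to F$ be a surjection between normed spaces. Then for all
$a,b\in E$
\begin{equation}\label{maineq}
\Big\|T\Big(\frac{a+b}{2}\Big)-\frac{Ta+Tb}{2}\Big\|
\le20\,\e_T(\|a-b\|).
\end{equation}
More generally, let $\Gamma\subset E\times F$, $(z,z')\in\Gamma$ and
$r>0$. Assume that the domain of $\Gamma$ contains $B(z,2r)$ and that
its range contains $B(z',5r)$. If $\|h\|\le r$ and
$(z+h,a'),(z-h,b')\in\Gamma$, then
$$\Big\|z'-\frac{a'+b'}{2}\Big\|\le20\,\e_\Gamma(2r).$$
\end{tw}

\begin{proof}
It suffices to prove the second statement. We may assume that $z=0$,
$z'=0$ and $\delta:=\e_\Gamma(2r)<\infty$. Put
$$A=\sup\{\|f+g\|:\ (x,f),(-x,g)\in\Gamma,\ \|x\|\le r\}.$$
Comparison with $(0,0)\in\Gamma$ gives $A\le2r+2\delta$. We have to
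show that $A\le40\delta$. Suppose that $A>40\delta$ and put
$W=2A+\delta$. Then
$$\delta<r/19,\qquad 81\delta<W<5r.$$
Take any $(a,a'),(-a,b')\in\Gamma$ with $\|a\|\le r$ such that
$c=a'+b'$ satisfies $\|c\|>40\delta$. For $x,y\in E$ write $x\to y$ if
$$(-x,f)\in\Gamma\quad\text{and}\quad(y,c-f)\in\Gamma
\quad\text{for some }f\in F.$$
This relation has the following properties.
\begin{itemize}
\item[(i)] $a\to a$ and $-a\to-a$. If $x\to y$, then $-y\to-x$.
\item[(ii)] If $x\to y$, $\tilde x\to\tilde y$ and one of the numbers
$\|x-\tilde x\|$, $\|y-\tilde y\|$ is at most $2r-\delta$, then these
numbers differ by at most $2\delta$.
\item[(iii)] If $\|x\|\le2r$, then $x\to y$ for some $y$.
\item[(iv)] If $A\le r$, $\|x\|\le r$ and $x\to y$, then
$\|y-x\|\le W$.
\end{itemize}
Property (i) is immediate, and (ii) follows by using the definition of
$\delta$ twice. For (iii), take $(-x,f)\in\Gamma$. Then
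$\|c-f\|\le4r+3\delta\le5r$, so $c-f$ is in the range of $\Gamma$. For
(iv), let $f$ witness $x\to y$ and take $(x,g)\in\Gamma$. Then
$\|(c-f)-g\|\le2A\le2r$, so $\|y-x\|\le2A+\delta$.

Let $n=\max\{1,\lfloor r/(4W)\rfloor\}$. Then $r/(8W)<n<13r/W$, so
there is an integer $j\ge1$ such that $N=2^jn$ satisfies
$13r/W\le N<26r/W$. We have $2^j<208$ and $78\delta<W$. Hence
\begin{equation}\label{param}
j\le7,\qquad 3N\delta\le r.
\end{equation}

\emph{Step 1: an upper bound for the orbit of $0$.}
Choose $v$ with $(v,c)\in\Gamma$, so that $0\to v$. We extend $y_0=0$,
$y_1=v$ to a chain $y_0\to y_1\to\dots\to y_N$. This is possible by
(iii). Indeed, (i) and (ii) give inductively
$\|y_k\pm a\|\le r+2k\delta\le5r/3$, and therefore
\begin{equation}\label{bounded}
\|y_k\|\le r+2k\delta\le 5r/3\qquad(0\le k\le N).
\end{equation}
In particular $\|v\|\le2r$, so $\|v\|\ge\|c\|-\delta>39\delta$.

Put $y_{-k}=-y_k$. By (i), $y_k\to y_{k+1}$ for $-N\le k<N$. Let
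$1\le k\le N/2$, and pass from the pair $(y_0,y_{2k})$ to the pair
$(y_{-k},y_k)$ in $k$ backward steps. Property (ii) applies at each
step, since by induction the distance before the step is at most
$r+4k\delta+2(k-1)\delta\le2r-2\delta$. Thus
$2\|y_k\|\le\|y_{2k}\|+2k\delta$, that is,
$$\frac{\|y_k\|}{k}\le\frac{\|y_{2k}\|}{2k}+\delta.$$
We use this $j$ times and then apply (\ref{bounded}) and
(\ref{param}):
\begin{equation}\label{upper}
\frac{\|y_n\|}{n}\le\frac rN+(j+2)\delta\le\frac W{13}+9\delta.
\end{equation}

\emph{Step 2: a lower bound.} We claim that
\begin{equation}\label{lower}
\frac{\|y_n\|}{n}\ge\frac{\|v\|}{2}-4\delta.
\end{equation}
This is clear for $n=1$. Let $n\ge2$, so that $nW\le r/4$ and
$A\le r$. Starting from $p_0=-rv/\|v\|$, we construct a chain
$p_0\to\dots\to p_n$ with
\begin{equation}\label{test}
\|p_k-p_0\|\le kW,\qquad
\|p_k\|\le r-k\Big(\frac{\|v\|}{2}-2\delta\Big).
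\end{equation}
Suppose that $k<n$ and $p_k$ satisfies (\ref{test}). Then
$\|p_k\|\le r$. By (iii) and (iv) there is $q$ with $p_k\to q$ and
$\|q-p_0\|\le(k+1)W\le r/4$. Let $\varphi$ be a norm-one functional
with $\varphi(q)=\|q\|$. Then $\varphi(p_0)\ge\|q\|-r/4\ge r/2$, which
means that $\varphi(-v)\ge\|v\|/2$. Applying (ii) to $p_k\to q$ and
$0\to v$ we obtain
$$\|q\|+\frac{\|v\|}{2}\le\varphi(q-v)\le\|q-v\|\le\|p_k\|+2\delta.$$
So $p_{k+1}=q$ satisfies (\ref{test}).

Now apply (ii) along the chains $(p_k)$ and $(y_k)$. The distances
$\|p_k-y_k\|$ start at $r$ and are at most $r+2k\delta\le5r/3$. Hence
$\|p_n-y_n\|\ge r-2n\delta$. Together with (\ref{test}) this gives
$$\|y_n\|\ge\|p_n-y_n\|-\|p_n\|\ge n\Big(\frac{\|v\|}{2}-4\delta\Big),$$
which is (\ref{lower}).

\emph{Step 3.} By (\ref{upper}) and (\ref{lower}),
$$\frac{\|c\|-\delta}{2}-4\delta\le\frac{2A+\delta}{13}+9\delta.$$
Since $\|c\|$ can be taken arbitrarily close to $A$, we get
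$9A\le353\delta$. This contradicts $A>40\delta$.
\end{proof}

Let us compare this with Theorem \ref{gorak} for $\mu(t)=t+\e(t)$,
where $\e$ is non-decreasing. Put $d=\|a-b\|$. The hypothesis of that
theorem says that $\e(t)\le2\e(t/2)$, so the right side of (\ref{g1})
is at least $(k-1)\e(d/k)\ge\e(d)/2$. Thus (\ref{maineq}) contains
(\ref{g1}) up to an absolute factor, and it does not need that
hypothesis. The next fact, which adapts an example from \cite{Ves},
shows that only the constant in (\ref{maineq}) can be improved.

\begin{fakt}\label{sharp}
Let $\e:\Rz_+\to\Rz_+$ be concave and non-decreasing, and let
$\mu(t)=t+\e(t)$. There is a $\mu$-isometry $T:\Rz\to\Rz$ such that
$D_T(-d/2,d/2)\ge\frac14\min\{d,\e(d)\}$ for all $d>0$.
\end{fakt}

\begin{proof}
The function $\eta(t)=\min\{t,\e(t)\}$ is continuous, concave,
non-decreasing and vanishes at $0$. Hence it is subadditive. So the
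bijection $Tx=x+\eta(\max\{x,0\})$ satisfies
$|x-y|\le|Tx-Ty|\le\mu(|x-y|)$. Finally,
$D_T(-d/2,d/2)=\eta(d/2)/2\ge\eta(d)/4$.
\end{proof}

\section{Applications}

It was asked in \cite{Gor} whether (\ref{g1}) implies the theorem of
Lindenstrauss and Szankowski in full generality. Estimate
(\ref{maineq}) does, and it supplies a rate.

\begin{wn}\label{LSrate}
Let $T:E\to F$ be a surjection between Banach spaces with $T0=0$ and
$\int_1^\infty\e_T(t)t^{-2}\,dt<\infty$. There is a linear isometry $I$
of $E$ onto $F$ such that
\begin{equation}\label{rate}
\|Tx-Ix\|\le80\,\|x\|\int_{2\|x\|}^\infty\frac{\e_T(t)}{t^2}\,dt
\qquad(x\ne0).
\end{equation}
\end{wn}

\begin{proof}
Let $s=\|x\|$. By (\ref{maineq}) for the points $0$ and $2^{k+1}x$,
$$\Big\|\frac{T(2^kx)}{2^k}-\frac{T(2^{k+1}x)}{2^{k+1}}\Big\|
\le\frac{20\,\e_T(2^{k+1}s)}{2^k}
\le80s\int_{2^{k+1}s}^{2^{k+2}s}\frac{\e_T(t)}{t^2}\,dt.$$
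So $Ix=\lim_k2^{-k}T(2^kx)$ exists and satisfies (\ref{rate}). Since
$\e_T(t)/t\to0$, the map $I$ is an isometry, and by (\ref{maineq}) it
preserves midpoints. Hence it is linear. Given $y\ne0$ in $F$, choose
$x_k$ with $Tx_k=ky$. Then $\|x_k\|/k\to\|y\|$, and (\ref{rate}) gives
$I(x_k/k)\to y$. As $I(E)$ is closed, $I$ is onto.
\end{proof}

The rate is optimal for every concave non-decreasing $\e$ for which
$\theta(s)=\int_s^\infty\e(t)t^{-2}\,dt$ is finite. To see this,
consider the classical spiral map $Tx=e^{i\theta(|x|)}x$, $T0=0$, of
the complex plane. For $|x|\ge|y|>0$ concavity gives
$$|y|\,\big(\theta(|y|)-\theta(|x|)\big)
\le\e(|x|)\frac{|x|-|y|}{|x|}\le\e(|x-y|).$$
Hence $|Tx-Ty|\le|x-y|+\e(|x-y|)$, and the same holds for $T^{-1}$.
Here $I$ is the identity, and $|Tx-x|\sim|x|\,\theta(|x|)$ as
$|x|\to\infty$.

\medskip

We turn to $\mu(t)=(1+\e)t+L$. Theorem \ref{main} gives at once
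\begin{equation}\label{twenty}
D_T(a,b)\le20(\e\|a-b\|+L).
\end{equation}
Feeding this back into the orbit argument, we can lower the
coefficient of $\e\|a-b\|$ below $e$. The value $e$ is the best that
(\ref{g1}) can give as $\e\to0$. In the remaining proofs of this
section the constants implicit in $O(\cdot)$ are absolute.

\begin{tw}\label{lip}
There are absolute constants $\kappa<e$, $\e_0>0$ and $C$ with the
following property. Let $T:E\to F$ be a $\mu$-isometry between Banach
spaces, where $\mu(t)=(1+\e)t+L$, $\e>0$ and $L\ge0$. Then for all
$a,b\in E$
$$D_T(a,b)\le3\e\|a-b\|+CL,$$
and if $\e\le\e_0$, then
$$D_T(a,b)\le\kappa\e\|a-b\|+CL.$$
\end{tw}

\begin{proof}
It is enough to prove the second inequality. The first then follows
from (\ref{g2}) for $\e_0<\e<0.2$, and from the trivial bound
$D_T(a,b)\le\mu(\|a-b\|/2)$ for $\e\ge0.2$.

Let $m\ge2$ be a power of $2$, to be fixed later. Put $\tau=m^{-2}$
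and assume that $\e\le\tau$. Define $j$ by $2^{j+2}=m^2$, and let
$$M=1+\e,\qquad n=\lfloor\tau/\e\rfloor,\qquad N=2^jn.$$
We may assume that $b=-a$ and $T0=0$. Put $d=\|a-b\|$, $c=Ta+Tb$ and
$Ux=T^{-1}(c-T(-x))$. The bijection $U$ fixes $\pm a$, satisfies
$U^{-1}x=-U(-x)$, and
\begin{equation}\label{Uk}
\|U^{\pm k}x-U^{\pm k}y\|\le M^{2k}(\|x-y\|+2kL)\qquad(k\ge1).
\end{equation}
Let $y_k=U^k0$, $v=y_1$ and $V=\|v\|$. Then $y_{-k}=-y_k$ and $Tv=c$.
In particular
\begin{equation}\label{DV}
2D_T(a,b)=\|c\|\le MV+L.
\end{equation}
As in Step 1 above, (\ref{Uk}) gives
$2\|y_k\|\le M^{2k}(\|y_{2k}\|+2kL)$ and
$\|y_N\|\le M^{2N}(d/2+2NL)$. Therefore
\begin{equation}\label{upper2}
\frac{\|y_n\|}{n}\le M^{4N-2n}\Big(\frac{d}{2N}+(j+2)L\Big).
\end{equation}

For a lower bound we study $w(x)=Ux-x$. We have
$$T(x+v)-TUx=\big(T(x+v)+T(-x)\big)-\big(Tv+T0\big).$$
Both brackets can be compared with $2T(v/2)$ by (\ref{twenty}).
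Applying $T^{-1}$ we obtain
\begin{equation}\label{w1}
\|w(x)-v\|=O(\e\|x\|+\e V+L).
\end{equation}
By (\ref{twenty}) for the map $U$, the second differences of $w$ with
step $h$ are $O(\e\|h\|+L)$. Hence the increments
$w(x+(i+1)h)-w(x+ih)$, $0\le i<m$, differ from the first of them by
$O(m\e\|h\|+mL)$. Their mean is $(w(x+mh)-w(x))/m$, which we estimate
by (\ref{w1}). This gives
\begin{equation}\label{w2}
\|w(x+h)-w(x)\|=O\Big(m\e\|h\|+\frac{\e(\|x\|+V)}{m}+mL\Big).
\end{equation}

Since $y_{k+1}=y_k+w(y_k)$, estimate (\ref{w1}) shows that
$$\|y_{k+1}\|\le(1+O(\e))\|y_k\|+O(V+L).$$
As $n\e\le\tau\le1$, it follows that $\|y_k\|=O(n(V+L))$ for
$0\le k\le n$. Using (\ref{w1}) again and summing, we get
$\|y_k-kv\|=O(n(\tau V+L))$ for these $k$. Now (\ref{w2}) with $x=-kv$
and $h=kv-y_k$ yields
\begin{equation}\label{w3}
\|w(-y_k)-w(-kv)\|=O(\tau^{3/2}V+mL)\qquad(1\le k\le n).
\end{equation}
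Let $\varphi$ be a norm-one functional with $\varphi(v)=V$. By
(\ref{Uk}),
\begin{align*}
\varphi(w(-kv))&=(k+1)V+\varphi\big(U(-kv)-U0\big)\\
&\ge V-(M^2-1)kV-2M^2L.
\end{align*}
Note that $w(-y_k)=y_k-y_{k-1}$. We sum over $k=1,\dots,n$ and use
(\ref{w3}). With an absolute constant $C_0$ this gives
\begin{equation}\label{lower2}
\frac{\|y_n\|}{n}\ge
\Big(1-\frac{(M^2-1)(n+1)}{2}-C_0\tau^{3/2}\Big)V-C_0mL.
\end{equation}

Fix $m$ so large that $\beta:=1-\tau-C_0\tau^{3/2}>e^{-2\tau}$, and
choose $\kappa$ with $e^{1-2\tau}/\beta<\kappa<e$. As $\e\to0$, the
coefficient of $V$ in (\ref{lower2}) tends to $\beta$, while
$4N\e\to1$ and $M^{4N-2n}\to e^{1-2\tau}$. These quantities depend on
$\e$ only. So (\ref{DV}), (\ref{upper2}) and (\ref{lower2}) give
$D_T(a,b)\le\kappa\e d+CL$ for all $\e$ below an absolute $\e_0$.
\end{proof}

We now use the local form of Theorem \ref{main} to treat unit balls.
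The following lemma will allow us to reach the boundary.

\begin{lem}\label{boundary}
Let $x\in B_F$ and $y\in F$. If $\big|\|x-q\|-\|y-q\|\big|\le\gamma$
whenever $\|q\|\le14/15$, then $\|x-y\|\le10\gamma$.
\end{lem}

\begin{proof}
Write $y=x+su$ with $\|u\|=1$ and $s\ge0$. Taking $q=14x/15$ we get
$s\le2/15+\gamma$. This settles the case $\gamma\ge1/30$, so we may
assume that $s\le1/6$.

Suppose first that $\|x+u/2\|\ge21/20$. The convex function
$t\mapsto\|x+tu\|$ has mean slope at least $1/10$ on $[0,1/2]$, hence
also on $[1/2,1/2+s]$. Taking $q=-u/2$ we get $\gamma\ge s/10$.

Otherwise $q=\frac89(x+u/2)$ has norm at most $14/15$. For the convex
function $\psi(t)=\|x/9-tu\|$ we have $\|x-q\|=\psi(4/9)$ and
$\|y-q\|=\psi(4/9-s)$. The mean slope of $\psi$ on $[0,5/18]$ is at
least $1/5$, and $4/9-s\ge5/18$. Hence $\gamma\ge s/5$.
\end{proof}

\begin{tw}\label{balls}
There is an absolute constant $C$ with the following property. Let
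$\Gamma\subset B_E\times B_F$ have domain $B_E$ and range $B_F$, and
assume that $\big|\|x-y\|-\|x'-y'\|\big|\le\delta$ for all
$(x,x'),(y,y')\in\Gamma$. Then every map $T:B_E\to B_F$ whose graph
lies in $\Gamma$ satisfies
$$D_T(a,b)\le C\delta\qquad\text{for all }a,b\in B_E.$$
In particular this holds for every map of $B_E$ onto $B_F$ which
changes distances by at most $\delta$.
\end{tw}

\begin{proof}
We may assume that $\delta\le1/120$. As in \cite{KO}, take $y\in B_F$
with $\|y-T0\|=1+\|T0\|$. Since $y$ is in the range of $\Gamma$, we get
$\|T0\|\le\delta$. Consequently
\begin{equation}\label{norms}
\big|\|x'\|-\|x\|\big|\le2\delta\quad\text{and}\quad\|x'-Tx\|\le\delta
\qquad\text{for }(x,x')\in\Gamma.
\end{equation}
Let $B'=\frac{19}{20}B_E$. By (\ref{norms}), Theorem \ref{main} applies
with $r=1/200$ at $(z,Tz)$ for every $z\in B'$. So
$\Delta_h(z)=T(z+h)+T(z-h)-2Tz$ has norm at most $40\delta$ for
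$z\in B'$ and $\|h\|\le1/200$. If $a,b\in B'$, $z=(a+b)/2$ and
$h=(a-z)/200$, then
$$Ta+Tb-2Tz=\sum_{|i|<200}(200-|i|)\,\Delta_h(z+ih).$$
Thus $D_T(a,b)=O(\delta)$ for $a,b\in B'$.

Define $Sx=2T(x/2)$ for $x\in B_E$. This map changes distances by at
most $2\delta$. By what we have just proved, $D_S(a,b)=O(\delta)$ for
all $a,b\in B_E$, and $\|Sp-Tp\|=O(\delta)$ for $p\in B'$. Let
$\|q\|\le14/15$ and choose $p$ with $(p,q)\in\Gamma$. By (\ref{norms})
we have $p\in B'$ and $\|Sp-q\|=O(\delta)$. Hence for every $x\in B_E$
$$\|Sx-q\|=\|x-p\|+O(\delta)=\|Tx-q\|+O(\delta).$$
Lemma \ref{boundary} gives $\|Sx-Tx\|=O(\delta)$ on all of $B_E$, and
the theorem follows.
\end{proof}

We recall three distances from \cite{KO}. The number $d_{GH}(E,F)$ is
the Gromov--Hausdorff distance between $B_E$ and $B_F$. The Kadets
distance $d_K(E,F)$ is the infimum of the Hausdorff distances between
$B_E$ and $B_F$ over linear isometric embeddings of $E$ and $F$ into a
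common Banach space. For $0<p<1$, the distance $d_p(E,F)$ is defined in
the same way with a $p$-normed quasi-Banach space as the common space.
By \cite[Theorem 3.6]{KO},
$$2^{1-2/p}d_{GH}(E,F)\le d_p(E,F)\le f_p(d_{GH}(E,F))$$
for some function $f_p$ which tends to $0$ at $0$. The question of
Kalton and Ostrovskii is to find an explicit $f_p$. We show that $f_p$
can be taken linear, which is optimal by the first inequality.

\begin{wn}\label{kadets}
For $0<p<1$ there is a constant $C_p$ such that
$$d_p(E,F)\le C_p\,d_{GH}(E,F)$$
for all real Banach spaces $E$ and $F$.
\end{wn}

\begin{proof}
We use the following result \cite[Theorem 2.6 and Proposition
3.3]{KO}. Let $0\le\sigma<1$, and let $\Phi:E\to F$ be a homogeneous
map with $\frac12\|x\|\le\|\Phi x\|\le\|x\|$ such that
\begin{itemize}
\item[(1)] for each $y\in F$ there is $x\in E$ with $\|x\|\le\|y\|$ and
$\|y-\Phi x\|\le\sigma\|y\|$;
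\item[(2)] $\|\sum_{i=1}^3\Phi x_i\|\le\sigma\sum_{i=1}^3\|x_i\|$
whenever $x_1+x_2+x_3=0$.
\end{itemize}
Then $d_p(E,F)\le C(p)\sigma$.

Let $\delta>2d_{GH}(E,F)$. Since $d_p\le1$, we may assume that $\delta$
is smaller than a suitable absolute constant. Embed the two balls in a
metric space at Hausdorff distance less than $\delta/2$. The pairs at
distance at most $\delta/2$ form a relation $\Gamma$ as in Theorem
\ref{balls}. Let $T:B_E\to B_F$ have its graph in $\Gamma$.

For a unit vector $x$ consider the bounded function $g(t)=T(tx)-tTx$
on $[-1,1]$. We have $g(1)=0$, and $\|g(-1)\|=O(\delta)$ by Theorem
\ref{balls} and the bound $\|T0\|\le\delta$. Every $t\in[-1,1]$ is the
midpoint of an endpoint and a point of this interval. So Theorem
\ref{balls} gives $\sup\|g\|\le\frac12\sup\|g\|+O(\delta)$, that is,
$\sup\|g\|=O(\delta)$.

Choose one vector $x$ from each pair of opposite unit vectors and put
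$\Phi(tx)=tTx$ for $t\in\Rz$. Then $\Phi$ is homogeneous and differs
from $T$ by $O(\delta)$ on $B_E$. By (\ref{norms}),
$(1-2\delta)\|x\|\le\|\Phi x\|\le\|x\|$ on $E$. Condition (1) holds with
$\sigma=O(\delta)$: for $\|y\|=1$ take $x$ with $(x,y)\in\Gamma$. In (2)
we may assume that $\max_i\|x_i\|=1$. Then
$\|\sum_i\Phi x_i\|=2D_\Phi(x_1,x_2)=O(\delta)$ by Theorem \ref{balls}.
Hence $d_p(E,F)\le C(p)\,O(\delta)$, and we let $\delta$ decrease to
$2d_{GH}(E,F)$.
\end{proof}

If $E$ is a $\mathcal K_0$-space with constant $\kappa_0(E)$, for
instance a space of nontrivial type, then
$d_K(E,F)\le C(p)\kappa_0(E)d_p(E,F)$ by \cite[Theorem 3.7]{KO}. For
such $E$ and every Banach space $F$ we therefore have, with $C$
absolute,
$$d_{GH}(E,F)\le d_K(E,F)\le C\kappa_0(E)\,d_{GH}(E,F).$$

\section{Final remarks}

The remaining questions concern constants. By Fact \ref{sharp}, the
best constant in (\ref{maineq}) is positive. We have not tried to
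optimize the value $20$.

In the bi-Lipschitz case G\'orak \cite{Gor} asked for the value of
$$K=\limsup_{\e\to0}K_\e,\qquad
K_\e=\sup\frac{D_T(a,b)}{\e\|a-b\|}.$$
The supremum runs over all $\mu$-isometries $T$ between Banach spaces
with $\mu(t)=(1+\e)t$, and over all $a\ne b$. He recorded the bounds
$1/2\le K\le3$ and $\liminf_{\e\to0}K_\e\le e$. We do not determine
$K$, but we can improve the bounds on both sides.

\begin{fakt}
We have
$$1.55<\frac{e^{\pi/4}}{\sqrt2}\le\liminf_{\e\to0}K_\e\le K<e.$$
\end{fakt}

\begin{proof}
The upper bound is Theorem \ref{lip} with $L=0$. For the lower bound we
apply the usual renorming by a one-parameter group to the rotations of
$\Rz^2$:
$$\|x\|=\sup_{s\in\Rz}e^{-|s|}\,|x_1\sin s+x_2\cos s|.$$
Then $\|(0,1)\|=1$ and $\|(1,0)\|=e^{-\pi/4}/\sqrt2$. Let
$Px=(-x_2,x_1)$ and $Qx=(-x_1,x_2)$. Since $x_1\sin s+x_2\cos s$ is the
second coordinate of $e^{sP}x$, we have $\|e^{tP}\|\le e^{|t|}$. The
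norm is invariant under changes of signs of the coordinates, so also
$\|e^{tQ}\|\le e^{|t|}$. Hence for small $t>0$ the operators
$\mathrm{Id}\pm tP$, $\mathrm{Id}\pm tQ$ and their inverses have norm
at most $1+t+O(t^2)$.

Consider the even Lipschitz map
$$w(x)=\tfrac12\big(|x_1-x_2|-|x_1+x_2|,\ |x_1-x_2|+|x_1+x_2|\big).$$
It equals $\pm P$ on the cones $\pm x_1\ge|x_2|$ and $\pm Q$ on the
cones $\pm x_2\ge|x_1|$. For small $t$ the map $T=\mathrm{Id}+tw$ is a
bijection, by the contraction principle. It is linear on each of the
four cones, and $T^{-1}$ is linear on their images. Splitting segments
along these cones, we see that $T$ and $T^{-1}$ have Lipschitz
constants at most $1+t+O(t^2)$. This is at most $1+\e$ for a suitable
$t=\e-O(\e^2)$. For $a=(1,0)$ and $b=-a$ we have $D_T(a,b)=t$ and
$\|a-b\|=\sqrt2\,e^{-\pi/4}$, which gives the lower bound.
\end{proof}

The last problem listed in \cite{Gor}, on the optimal constant in the
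nonlinear Banach--Stone theorem, has been solved by Galego and Porto da
Silva \cite{GP}. For this reason we have not pursued that application.

\end{document}
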